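\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\MZV}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Li}{\operatorname{Li}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Words in three letters and the three-point form factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Two-dimensional harmonic polylogarithms \cite{gr} are the iterated
integrals, on the plane $u_1+u_2+u_3=1$, of the logarithmic
differentials of the six functions $u_i$ and $1-u_i$. They occur in
scattering processes with one massive and three massless legs. In
particular, they express the three-point form factor of planar
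$\mathcal{N}=4$ super Yang--Mills theory \cite{bty, dmw, dgmw}.

At high loop order, this form factor is found by making an ansatz in a
suitable space of functions. For this purpose, Dixon, McLeod and
Wilhelm \cite{dmw} introduced a space $\MM$, defined by a restriction
on adjacent letters and a condition on branch cuts. They solved these
conditions by computer up to weight $8$, and found exactly $3^n$
independent symbols in weight $n$. They asked for a direct construction,
valid in all weights, that would explain this number \cite[\S 1 and \S 3.2]{dmw}.

\medskip

This article gives such a construction. We prove that the substitution
\begin{equation*}
  1-u_1 \mapsto u_2, \qquad 1-u_2 \mapsto u_3, \qquad 1-u_3 \mapsto u_1
\end{equation*}
is an isomorphism from the space of symbols of $\MM$ to the span of
\emph{all} words in $u_1,u_2,u_3$ (Theorem \ref{thm_subst}). The
dimension is therefore $3^n$ in every weight $n$. The inverse map
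provides a basis of symbols with integer coefficients, which is
computed by rewriting rules.

We also prove that every such symbol comes from a function in
$\MM$. More precisely, $\MM$ has a basis over the multiple zeta values
indexed by words in three letters. Each basis element is obtained from
the constant $1$ by three integration operators (Theorem
\ref{thm_functions}).

Two other sequences are determined along the way. For $n \geq 1$, the
symbols invariant under permutations of the $u_i$, which are those
needed for the form factor, span a space of dimension
$(3^n+2^{n+1}+(-1)^n)/6$. If the branch cut condition is imposed on
the first letter only, one gets the space considered by Chicherin,
Henn and Papathanasiou \cite{chp}, who found the same adjacency
restriction independently and computed the dimensions up to weight
$8$. This space has dimension $2\cdot 3^n-3\cdot 2^{n-1}$.

All these statements follow from one freeness result (Theorem
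\ref{thm_free}). The symbols are dual to a cyclic module over a
quadratic algebra with six generators. We choose three elements of
degree one in this algebra, and show that the module is free over the
free algebra on these elements.

The later computations in \cite{dgmw} use smaller spaces, cut out
inside $\MM$ by further relations. Sparse integral bases for the
bootstrap are sought weight by weight in \cite{bases}. We do not
determine the dimensions of these smaller spaces; see Section
\ref{variants}.

\section{Symbols}

Indices are taken modulo $3$. Throughout the article, $(i,j,k)$ stands
for a cyclic permutation of $(1,2,3)$, so that $j=i+1$ and $k=i+2$.

Our six letters are the differential forms
\begin{equation}
  \alpha_i = d\log u_i \quad\text{and}\quad \beta_i = d\log(1-u_i).
\end{equation}
A \textbf{symbol} of weight $n$ is a $\QQ$-linear combination of words
of length $n$ in these letters which is integrable. This means that,
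for any two consecutive positions, one gets zero by replacing the
letters in these positions by their exterior product.

Let $M_n$ be the space of symbols of weight $n$ such that, for every $i$:
\begin{itemize}
\item[(A)] no word contains $\beta_i\beta_j$ or $\beta_j\beta_i$ as consecutive letters;
\item[(B$_i$)] no word begins with $w\beta_i$, where $w$ is a possibly
  empty word in $\alpha_j$ and $\alpha_k$.
\end{itemize}

This is the space of symbols of \cite[\S 3.1]{dmw}. Condition (A) is
equation (3.4) there. The branch cut condition is equation (3.6)
there. It is imposed inductively on the weight, and says that the
coefficient of a final letter $\beta_i$ vanishes at the corner $u_i=1$,
$u_j=u_k=0$. At this corner the letters $\alpha_i,\beta_j,\beta_k$
disappear. By induction, only words in $\alpha_j$ and $\alpha_k$
survive in this coefficient, and their vanishing is (B$_i$).

We will also need weaker conditions. Let $d=(d_1,d_2,d_3)$, where each
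$d_i$ is a non-negative integer or $\infty$. Define $M^d_n$ in the same
way as $M_n$, but with (B$_i$) required only for words $w$ of length
less than $d_i$. For $d=(1,1,1)$, this says that the first letter is
one of the $\alpha_i$, which is the case studied in \cite{chp}.

\section{Algebra dual to the symbols}

Let $A$ be the graded associative ring generated by elements $x_i$ and
$e_i$ of degree one, with relations
\begin{equation}
  \label{rels}
  [x_j, x_k+e_i] = [x_k, x_j+e_i] = 0, \qquad e_i e_j = e_j e_i = 0.
\end{equation}
We regard $x_i$ and $e_i$ as dual to $\alpha_i$ and $\beta_i$, and pair
words letter by letter.

For an arrangement of lines in the affine plane, integrability is dual
to the following relations: the generator attached to a line commutes
with the sum of the generators of all lines through any intersection
point on it \cite{kohno}. Our six lines have three triple points,
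namely the corners, and three double points $u_i=u_j=1$. The triple
points give the commutators in \eqref{rels}, and the double points give
$[e_i,e_j]=0$. Hence the symbols of weight $n$ that satisfy (A) form
the space $\Hom(A_n,\QQ)$. The twelve relations \eqref{rels} are
exactly equations (3.4) and (3.5) of \cite{dmw}.

Let $I_i^d$ be the right ideal of $A$ generated by the products
$we_i$, where $w$ is a word in $x_j,x_k$ of length less than
$d_i$. Then
\begin{equation}
  \label{duality}
  M^d_n = \Hom(N^d_n,\QQ), \quad\text{where}\quad N^d = A/(I_1^d+I_2^d+I_3^d).
\end{equation}

Let us call \textbf{$i$-word} a word in the two letters $x_j$ and
$e_i$, and let $P_i \subset A$ be the span of the $i$-words. Define
\begin{equation}
  z_i = x_j+x_k+e_i.
\end{equation}
By \eqref{rels}, the element $z_i$ commutes with $x_j$ and $x_k$, hence
also with $e_i$.

\begin{lemma}
  \label{lemma_ideal}
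  The right ideal $I_i^d$ is generated by the $x_j^m e_i$ for $0 \leq m<d_i$.
\end{lemma}
\begin{proof}
  Let $w$ be a word in $x_j,x_k$ of length less than $d_i$. In $we_i$,
  replace $x_k$ by $z_i-x_j-e_i$ and move every $z_i$ to the right. The
  result is a combination of products $pe_iz_i^r$, where $p$ is an
  $i$-word no longer than $w$. Each of them begins with $x_j^me_i$ for
  some $m<d_i$.
\end{proof}

Let $K_i$ be the span of $x_i,z_i,e_j,e_k$. Together with $x_j$ and
$e_i$, these four elements form a basis of $A_1$.

\begin{lemma}
  \label{lemma_move}
  The left ideal $AK_i$ is two-sided, and $A = P_i + AK_i$.
\end{lemma}
\begin{proof}
  Let $C$ be the span of the commutators of two elements of $K_i$. The
  relations \eqref{rels} for the corners $k$ and $j$ give
  \begin{equation*}
    [x_j,x_i] = -[x_j,e_k] = [x_i,e_k], \qquad
    [x_k,x_i] = -[x_k,e_j] = [x_i,e_j],
  \end{equation*}
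  and these elements belong to $C$. Moreover $[e_i,e_j]=[e_i,e_k]=0$.

  Thus each of $x_i,e_j,e_k$ has its commutator in $C$ with two of the
  three elements $x_j,x_k,e_i$. Its commutator with their sum $z_i$ is
  also in $C$, and therefore so is its commutator with the third one.
  As for $z_i$, it commutes with all three.

  It follows that $K_iA_1 \subset A_1K_i$, so that $AK_i$ is
  two-sided. The quotient ring $A/AK_i$ is generated by $x_j$ and $e_i$.
\end{proof}

\section{Free modules}

Let us introduce the three elements
\begin{equation}
  y_1 = x_1+e_3, \qquad y_2 = x_2+e_1, \qquad y_3 = x_3+e_2,
\end{equation}
and write $q_i = y_j+y_k$. As $y_i=x_i+e_k$ and $q_i=z_i+e_j$, the
elements $y_i,q_i,e_j,e_k$ form another basis of $K_i$.

In the generators $y_i$ and $e_i$, the ring $A$ is presented by
\begin{align}
  y_i e_i &= e_i y_i + [y_i,y_j], \label{r1}\\
  q_i e_i &= e_i q_i, \label{r2}\\
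  e_j e_i &= e_k e_i = 0. \label{r3}
\end{align}
Indeed, \eqref{r1} is the relation $[x_j,x_i+e_k]=0$ of the corner
$k$. Given \eqref{r3}, the relation \eqref{r2} means that
$[x_j+x_k,e_i]=0$, which is the sum of the two relations of the corner $i$.

Let $T$ be the free associative ring on $y_1,y_2,y_3$. It acts on the
right on $N^d$.

Let us fix $d$. An $i$-word is \textbf{allowed} if it does not begin
with $x_j^me_i$ for any $m<d_i$. Let $G$ be the set made of the empty
word and, for $i=1,2,3$, the allowed $i$-words that end with $e_i$.

\begin{thm}
  \label{thm_free}
  For every $d$, the right $T$-module $N^d$ is free with basis $G$.
\end{thm}

\begin{proof}
  Let $L$ be the free right $T$-module on elements $\langle g\rangle$
  for $g \in G$, graded by the length of words. Let $\pi: L \to N^d$ be
  the $T$-linear map that sends $\langle g\rangle$ to the class of $g$.
  We show in \S\ref{spanning} that $\pi$ is surjective, and in
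  \S\ref{independence} that it is injective.
\end{proof}

\subsection{Spanning}
\label{spanning}

Let $Y$ be the span of $y_1,y_2,y_3$. The relations
\eqref{r1}--\eqref{r3} show that $K_ie_i \subset A_1Y$. By Lemma
\ref{lemma_move}, one gets
\begin{equation}
  \label{rewrite}
  Ae_i \subset P_ie_i + AY.
\end{equation}
An $i$-word that ends with $e_i$ either belongs to $G$ or vanishes in
$N^d$. Since $A_1$ is spanned by $Y$ and the $e_i$, the group
$N^d_{n+1}$ is spanned by $N^d_nY$ and elements of $G$. By induction
on $n$, the map $\pi$ is surjective.

\subsection{Linear independence}
\label{independence}

We begin with a count. Let $\ell_n$ be the rank of $L_n$, and let
$s_n=\ell_0+\dots+\ell_{n-1}$. By convention, $L_{-1}=0$ and
$s_0=s_{-1}=0$. Let $c_{i,n}$ be the number of allowed $i$-words of
length $n$.

A word $px_j$ is allowed if and only if $p$ is allowed. So there are
$c_{i,n+1}-c_{i,n}$ allowed $i$-words of length $n+1$ that end with
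$e_i$, and
\begin{equation*}
  \ell_{n+1} = 3\ell_n + \sum_{i=1}^3 (c_{i,n+1}-c_{i,n}).
\end{equation*}
Starting from $\ell_0=c_{i,0}=1$, one obtains by induction
\begin{equation}
  \label{count}
  \ell_n = 2s_n + c_{1,n}+c_{2,n}+c_{3,n} - 2.
\end{equation}

Let $v \in L$ be the generator attached to the empty word. For an
$i$-word $pe_i$ which is not allowed, let us set $\langle pe_i\rangle=0$.

\begin{lemma}
  \label{lemma_action}
  The action of $T$ on $L$ extends to a graded right action of $A$ such that
  $v\cdot pe_i = \langle pe_i\rangle$ for every $i$ and every $i$-word $p$.
\end{lemma}
\begin{proof}
  We construct the operators $e_i$ degree by degree, and let $x_j$ act
  as $y_j-e_i$. The induction hypothesis at step $n$ is that maps
  $e_i: L_m \to L_{m+1}$ are defined for all $i$ and all $m<n$, and that:
  \begin{itemize}
  \item[(a)] the relations \eqref{r1}--\eqref{r3} hold on $L_m$ for $m \leq n-2$;
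  \item[(b)] $v\cdot pe_i=\langle pe_i\rangle$ for all $i$-words $p$ of length less than $n$;
  \item[(c)] the rank of $L_{n-1}e_i$ is at most $s_{n-1}+c_{i,n}-1$.
  \end{itemize}
  This holds trivially for $n=0$.

  Assume that it holds at step $n$. By (a), the truncation $L/L_{>n}$
  is a right $A$-module. By (b), it is generated by $v$, and $v$ is
  killed by the $i$-words that are not allowed.

  Let us fix $i$, and let $W$ be the free abelian group on the allowed
  $i$-words of length $n$. Consider the map
  \begin{equation}
    \label{decomposition}
    \begin{aligned}
      W \oplus L_{n-1} \oplus L_{n-1} \oplus L_{n-1}e_j \oplus L_{n-1}e_k &\longrightarrow L_n,\\
      (p,a,b,f,f') &\longmapsto v\cdot p + ay_i + bq_i + f + f'.
    \end{aligned}
  \end{equation}
  It is surjective by Lemma \ref{lemma_move}, because $y_i,q_i,e_j,e_k$
  span $K_i$. By (c), its source is a free abelian group of rank at most
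  \begin{equation*}
    c_{i,n} + 2\ell_{n-1} + (s_{n-1}+c_{j,n}-1) + (s_{n-1}+c_{k,n}-1).
  \end{equation*}
  By \eqref{count}, this number is $\ell_n$. Hence
  \eqref{decomposition} is an isomorphism.

  One can therefore define $e_i$ on $L_n$ separately on each of the five
  summands. For $p$ an allowed $i$-word of length $n$ and $a,b \in L_{n-1}$, set
  \begin{equation}
    \label{definition}
    \begin{aligned}
      (v\cdot p)\,e_i &= \langle pe_i\rangle,\\
      (ay_i)\,e_i &= (ae_i)\,y_i + a\,[y_i,y_j],\\
      (bq_i)\,e_i &= (be_i)\,q_i,
    \end{aligned}
  \end{equation}
  and let $e_i$ be zero on $L_{n-1}e_j$ and on $L_{n-1}e_k$.

  This is done for the three values of $i$. The relations
  \eqref{r1}--\eqref{r3} then hold on $L_{n-1}$ by construction, which
  gives (a) at step $n+1$.

  For an allowed $i$-word $p$ of length $n$, condition (b) is the first line
  of \eqref{definition}. If $p$ is not allowed, both sides of (b) vanish.

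  Finally, the three lines of \eqref{definition} have images of rank at
  most $c_{i,n+1}-c_{i,n}$, $\ell_{n-1}$ and $s_{n-1}+c_{i,n}-1$
  respectively. These numbers add up to $s_n+c_{i,n+1}-1$, which gives (c).
\end{proof}

By Lemmas \ref{lemma_ideal} and \ref{lemma_action}, the map
$a \mapsto v\cdot a$ from $A$ to $L$ vanishes on the ideals $I_i^d$. It
induces a $T$-linear map $N^d \to L$ that sends each $g \in G$ to
$\langle g\rangle$. This is a left inverse of $\pi$, which ends the proof
of Theorem \ref{thm_free}.

\subsection{Consequences}

When $d_i$ is finite, the allowed $i$-words that end with $e_i$ are the
words $x_j^{d_i}pe_i$ for all $i$-words $p$. When $d_i=\infty$, there
are none. With the convention $t^\infty=0$, Theorem \ref{thm_free} and
\eqref{duality} give
\begin{equation}
  \label{series}
  \sum_{n \geq 0} \dim M^d_n\, t^n
  = \frac{1}{1-3t}\left(1+\frac{t^{d_1+1}+t^{d_2+1}+t^{d_3+1}}{1-2t}\right).
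\end{equation}
The dimension is thus $4\cdot3^n-3\cdot2^n$ for $d=(0,0,0)$. For
$d=(1,1,1)$ and $n \geq 1$, it is $2\cdot3^n-3\cdot2^{n-1}$.

Let us write $I_i$ for the ideal $I_i^d$ with $d_i=\infty$. The next
statement will be used in Section \ref{functions}.

\begin{lemma}
  \label{lemma_direct}
  The ring $T$ embeds in $A$, and $A = T \oplus I_1 \oplus I_2 \oplus I_3$.
\end{lemma}
\begin{proof}
  Theorem \ref{thm_free} for $d=(0,0,0)$ gives
  \begin{equation*}
    A = T \oplus P_1e_1T \oplus P_2e_2T \oplus P_3e_3T.
  \end{equation*}
  The summand $P_ie_iT$ is contained in $I_i$. By the same theorem for
  $d_i=\infty$ and $d_j=d_k=0$, the sum of the three other summands
  injects into $A/I_i$. Hence $I_i=P_ie_iT$.
\end{proof}

\section{Substitution map to words in three letters}

From now on, $d=(\infty,\infty,\infty)$ and we write $N$ for $N^d$.

Let $\tau$ be the linear map on words that keeps every letter
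$\alpha_i$ and replaces every $\beta_i$ by $\alpha_{i+1}$. For a word
$w=w_1\dots w_n$ in the alphabet $\{1,2,3\}$, let us write
$\alpha_w=\alpha_{w_1}\dots\alpha_{w_n}$ and $y_w=y_{w_1}\dots y_{w_n}$.

\begin{thm}
  \label{thm_subst}
  For every $n$, the map $\tau$ is an isomorphism from $M_n$ to the span
  of the words of length $n$ in $\alpha_1,\alpha_2,\alpha_3$. In
  particular $\dim M_n=3^n$. The symbols $\sigma_w=\tau^{-1}(\alpha_w)$
  have integer coefficients.
\end{thm}
\begin{proof}
  The set $G$ contains only the empty word. By Theorem \ref{thm_free},
  the $y_w$ form a basis of $N$ over $\ZZ$. Since $y_j=x_j+e_i$, the
  coefficient of $\alpha_w$ in $\tau(S)$ is $S(y_w)$ for every $S \in M_n$.
  So $\tau$ is bijective, and the $\sigma_w$ form the dual basis of the
  $y_w$. The coefficient of a word in $\sigma_w$ is the coordinate on
  $y_w$ of an element of $N$, hence an integer.
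\end{proof}

No linear system has to be solved to find these coordinates. In a word
ending with $e_i$, one moves the letters from $K_i$ to the right by the
commutators of Lemma \ref{lemma_move}, up to the final $e_i$. One then
applies \eqref{r1}--\eqref{r3} and drops the terms in $P_ie_i$. As in
\eqref{rewrite}, all remaining terms end with one of $y_1,y_2,y_3$, and
one continues with their prefixes.

Here are some of the first basis elements. Others follow by cyclic
permutation of the indices.
\begin{align*}
  \sigma_1 &= \alpha_1, \qquad \sigma_{11} = \alpha_1\alpha_1, \qquad \sigma_{12} = \alpha_1\beta_1,\\
  \sigma_{21} &= \alpha_1\alpha_2+\alpha_2\alpha_1-\alpha_1\beta_1,\\
  \sigma_{123} &= \alpha_1\beta_1(\beta_1-\alpha_2+\alpha_3)
     + (\alpha_1\alpha_2+\alpha_2\alpha_1-\alpha_2\beta_2)(\beta_2-\alpha_3).
\end{align*}

The symmetric group $S_3$ acts on $M_n$ and $N_n$ by permuting the
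indices. Only the cyclic permutations commute with $\tau$, but one can
still count the invariants.

\begin{thm}
  \label{thm_invariants}
  For $n \geq 1$, the invariants of $S_3$ in $M_n$ form a space of dimension
  $(3^n+2^{n+1}+(-1)^n)/6$.
\end{thm}
\begin{proof}
  Let us compute the character of $N_n$. A cycle of order $3$ permutes
  the basis $y_w$ without fixed points, so its trace is zero.

  Let $f_n$ be the trace of the transposition of $j$ and $k$. This
  transposition preserves the subgroups
  \begin{equation*}
    E = N_{n-1}e_j \oplus N_{n-1}e_k \ \subset\ N_{n-1}K_i \ \subset\ N_n,
  \end{equation*}
  whose successive quotients are given by the isomorphism
  \eqref{decomposition}.

  It exchanges the two summands of $E$, so its trace on $E$ is zero.
  The quotient $N_{n-1}K_i/E$ is isomorphic to $N_{n-1}\oplus N_{n-1}$
  by $(a,b)\mapsto ax_i+bz_i$. As $x_i$ and $z_i$ are fixed, the trace
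  on it is $2f_{n-1}$. The last quotient has rank one and is spanned by
  $x_j^n$. As $AK_i$ is two-sided, one has
  $x_k^n=(-x_j-e_i)^n=(-1)^nx_j^n$ in this quotient.

  Therefore $f_n=2f_{n-1}+(-1)^n$ with $f_0=1$, so that
  $3f_n=2^{n+1}+(-1)^n$. The average of the character is $(3^n+3f_n)/6$.
\end{proof}

The table below collects the first dimensions. The second and third
rows agree with the machine computations of \cite[Table I]{chp} and
\cite[\S 3.2]{dmw}.
\begin{equation*}
  \begin{array}{l|rrrrrrrr}
    n & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
    \hline
    M_n^{(0,0,0)} & 6 & 24 & 84 & 276 & 876 & 2724 & 8364 & 25476\\
    M_n^{(1,1,1)} & 3 & 12 & 42 & 138 & 438 & 1362 & 4182 & 12738\\
    M_n & 3 & 9 & 27 & 81 & 243 & 729 & 2187 & 6561\\
    M_n^{S_3} & 1 & 3 & 7 & 19 & 51 & 143 & 407 & 1179
  \end{array}
\end{equation*}

\section{From symbols to functions}
\label{functions}

For functions, the branch cut condition involves constants of
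integration at three different corners. A symbol that satisfies it
could therefore fail to come from a function that satisfies it. This
does happen in a smaller space with restricted constants, from weight
$6$ on \cite[Table 1]{dgmw}. Let us show that it never happens in $\MM$.

Let $\MZV_n \subset \RR$ be the $\QQ$-span of the multiple zeta values of
weight $n$, with $\MZV_0=\QQ$ and $\MZV_n=0$ for $n=1$ or $n<0$. Let
$\widehat A=\prod_n A_n\otimes\RR$. On the open triangle where all
$u_i>0$, consider the equation
\begin{equation}
  \label{kz}
  dH = H\,\Omega, \qquad \Omega = \sum_{i=1}^3 (x_i\alpha_i+e_i\beta_i),
\end{equation}
for a function $H$ with values in $\widehat A$. It is integrable by \eqref{rels}.

For the corner $i$, we use the coordinates
\begin{equation*}
  u_i=1-\ep, \qquad u_j=\ep\theta, \qquad u_k=\ep(1-\theta).
\end{equation*}
The form $\Omega-z_i\,d\ep/\ep-x_j\,d\theta/\theta$ is analytic on
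$[0,1)^2$, and the residues $z_i$ and $x_j$ commute and have positive
degree. As usual at such a normal crossing (compare \cite[\S 2]{drinfeld}),
there is a unique solution
\begin{equation}
  H_i = \ep^{z_i}\,\theta^{x_j}\,h_i(\ep,\theta)
\end{equation}
with $h_i$ analytic on $[0,1)^2$ and $h_i(0,0)=1$. The function
$h=h_i(0,\theta)$ satisfies
$\partial_\theta h=[h,x_j]/\theta+hx_k/(\theta-1)$, so it is a series in
$x_j$ and $x_k$ only.

Let us set $H=H_1$ and define constants $\Phi_i \in \widehat A$ by
$H=\Phi_iH_i$.

\begin{lemma}
  \label{lemma_mzv}
  The series $\Phi_i$ has constant term $1$, and its term of degree $n$
  belongs to $A_n\otimes\MZV_n$.
\end{lemma}
\begin{proof}
  The Drinfeld associator in two variables $a,b$ compares the solutions
  of $dH=H(a\,dt/t+b\,dt/(t-1))$ normalized at $0$ and at $1$
  \cite{drinfeld}. It has constant term $1$, and its coefficients of
  degree $n$ belong to $\MZV_n$ \cite{lm}.

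  Let $H'_i$ be defined like $H_i$, with $j$ and $k$ exchanged. By
  restriction to $\ep=0$, the solutions $H_i$ and $H'_i$ differ by the
  associator in $x_j,x_k$.

  Along the side $u_j=0$, with $t=u_k$, the form $\Omega-x_j\alpha_j$
  restricts to
  \begin{equation*}
    (x_k+e_i)\frac{dt}{t}+(x_i+e_k)\frac{dt}{t-1},
  \end{equation*}
  and $x_j$ commutes with both residues. At the two ends of this side,
  $H_i$ and $H'_k$ are asymptotic to $u_j^{x_j}t^{x_k+e_i}$ and
  $u_j^{x_j}(1-t)^{x_i+e_k}$. So they differ by the associator in
  $x_k+e_i$ and $x_i+e_k$.

  These comparisons connect all six solutions. Hence $\Phi_i$ is a
  product of associators and their inverses, and one concludes by
  $\MZV_m\MZV_n\subset\MZV_{m+n}$.
\end{proof}

A \textbf{function of weight $n$} will mean a function $S(H)$, where
$S:A\to\RR$ is a linear form such that $S(A_m)\subset\MZV_{n-m}$ for all
$m$. Its symbol is the restriction of $S$ to $A_n$. The function
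determines $S$. Indeed, the six forms remain linearly independent on a
generic line, where their iterated integrals are linearly independent
\cite{chen}.

By \eqref{kz}, the coefficients of $\alpha_i$ and $\beta_i$ in the
differential of $S(Ha)$ are $S(Hx_ia)$ and $S(He_ia)$. The branch cut
condition of \cite{dmw} at the corner $i$, imposed on the function and
all its iterated coefficients, therefore reads
\begin{equation}
  \label{branch}
  \lim_{\ep\to0} S(He_ia)=0 \quad\text{for all $a\in A$ and $0<\theta<1$.}
\end{equation}
Let $\MM_n$ be the $\QQ$-vector space of functions of weight $n$ that
satisfy \eqref{branch} at the three corners.

\begin{thm}
  \label{thm_functions}
  For every word $w$ in $\{1,2,3\}$, there is a function
  $F_w\in\MM_{|w|}$ with symbol $\sigma_w$, such that the $F_w$ are
  linearly independent over $\RR$ and
  \begin{equation}
    \MM_n=\bigoplus_{|w|\leq n}\MZV_{n-|w|}\,F_w.
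  \end{equation}
  Moreover $F_\varnothing=1$, and there are functions $G_{w,i,r}\in\MM_{|w|}$ such that
  \begin{equation}
    \label{integration}
    dF_{wi}=F_w\,d\log u_i+\sum_{r=1}^3 G_{w,i,r}\,d\log\frac{1-u_r}{u_{r+1}}.
  \end{equation}
\end{thm}

\begin{proof}
  Let us first make the condition \eqref{branch} algebraic.

  \begin{lemma}
    \label{lemma_branch}
    Condition \eqref{branch} holds at the corner $i$ if and only if $S$
    vanishes on $\Phi_iI_i$.
  \end{lemma}
  \begin{proof}
    As $S$ vanishes in degrees above $n$, one has for fixed $\theta$
    \begin{equation*}
      S(He_ia)=S\big(\Phi_i\,\ep^{z_i}\theta^{x_j}h_i(0,\theta)\,e_ia\big)+O(\ep|\log\ep|^n).
    \end{equation*}
    The first term on the right is a polynomial in $\log\ep$, so
    \eqref{branch} means that this term is identically zero.

    Every word in $x_j,x_k,e_i$ that ends with $e_i$ belongs to $I_i$.
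    This term is therefore zero if $S$ vanishes on $\Phi_iI_i$.

    Conversely, assume that it is zero. Take its constant term in
    $\log\ep$ and let $\theta$ tend to $0$. Then
    $S(\Phi_i\theta^{x_j}e_ia)$ is a polynomial in $\log\theta$ that tends
    to zero. Hence $S(\Phi_ix_j^me_ia)=0$ for all $m$ and $a$, which is
    enough by Lemma \ref{lemma_ideal}.
  \end{proof}

  Using Lemma \ref{lemma_direct}, define a continuous linear map
  $\Psi:\widehat A\to\widehat A$ as the identity on $T$ and left
  multiplication by $\Phi_i$ on $I_i$. By Lemma \ref{lemma_mzv}, it is
  triangular with respect to the degree, with the identity on the
  diagonal, and its block from degree $m$ to degree $m+r$ has entries in
  $\MZV_r$. So $\Psi$ is invertible, and $\Psi^{-1}$ has the same
  properties.

  Let $S_w=\sigma_w\circ\Psi^{-1}$ and $F_w=S_w(H)$. Then $F_w$ has weight
  $|w|$ and symbol $\sigma_w$. The form $S_w$ vanishes on each
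  $\Phi_iI_i=\Psi(I_i)$, so $F_w$ belongs to $\MM_{|w|}$. The $S_w$ are
  linearly independent over $\RR$, hence so are the $F_w$.

  Conversely, let $S(H)\in\MM_n$. By Lemma \ref{lemma_branch}, the form
  $S\circ\Psi$ vanishes on $I_1$, $I_2$ and $I_3$, and it agrees with $S$
  on $T$. This gives
  \begin{equation}
    \label{expansion}
    S=\sum_{|w|\leq n} S(y_w)\,S_w, \quad\text{with}\quad S(y_w)\in\MZV_{n-|w|}.
  \end{equation}

  To obtain \eqref{integration}, write
  \begin{equation*}
    \Omega=\sum_{r=1}^3 y_r\alpha_r+\sum_{r=1}^3 e_r(\beta_r-\alpha_{r+1}).
  \end{equation*}
  As the $I_i$ are right ideals, the forms $a\mapsto S_{wi}(ay_r)$ and
  $a\mapsto S_{wi}(ae_r)$ define functions in $\MM_{|w|}$. By
  \eqref{expansion}, the first form is $S_w$ if $r=i$ and zero
  otherwise. The second one gives $G_{w,i,r}$.
\end{proof}

For example, $F_1=\log u_1$, $F_{12}=-\Li_2(1-u_1)$ and
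$F_{21}=\log u_1\log u_2+\Li_2(1-u_1)$.

The theorem implies that
\begin{equation}
  \sum_{n\geq0}\dim\MM_n\,t^n=\frac{1}{1-3t}\sum_{n\geq0}\dim\MZV_n\,t^n.
\end{equation}
In \cite{dmw}, multiple zeta values are counted by their expected
series $1/(1-t^2-t^3)$. With this convention, one obtains formula (3.9)
of that article in all weights.

\section{Variants of the form factor space}
\label{variants}

The eight-loop computation of \cite{dgmw} imposes additional relations
on pairs and triples of consecutive letters. In our notation, let
$a_i=x_j+x_k+e_j+e_k$. These relations are
\begin{equation}
  a_ie_i=e_ia_i=0 \quad\text{and}\quad a_r(a_1+a_2+a_3)a_s=0 \quad (r\neq s).
\end{equation}
According to \cite[Table 1]{dgmw}, they define subspaces of $M_n$ of
dimensions
\begin{equation*}
  1, 3, 9, 21, 51, 120, 279, 642, 1470, \dots
\end{equation*}
By Theorem \ref{thm_free}, these subspaces are dual to the quotient of
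the free algebra $T\otimes\QQ$ by a right ideal. We do not know the
generating series of this quotient. Is it rational?

\medskip

The hexagon functions with extended Steinmann relations \cite{hexagon}
are defined by conditions of the same kind, on an alphabet of nine
letters. It would be interesting to know whether some substitution
identifies their symbols with an explicit space of words.

\end{document}
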